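# Correlation Function and Structure Factor of Multi-Spiral States in the Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the correlation function of a multi-spiral state of the two-dimensional complex Ginzburg-Landau (CGL) equation in the limit of large spiral size $L$. The result is a Bessel oscillation at the spiral wavenumber $q$, multiplied by an explicit complex function of $r/L$. It holds uniformly out to any fixed multiple of $L$, for arbitrarily correlated positions, charges and phases of the spirals. The structure factor is a ring with an explicit line shape and $(k-q)^{-2}$ wings. Its weight beyond any fixed $k>q$ is of order $1/L$, whereas the generalized Porod law gives $1/L^2$. We also prove that the Gaussian auxiliary field (GAF) ansatz cannot reproduce these states.

## I. Introduction

An extended medium close to a Hopf bifurcation is described by the CGL equation [1],
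$$
\partial_t\psi=\psi+(1+i\alpha)\nabla^2\psi-(1+i\beta)|\psi|^2\psi , \tag{1}
$$
where $\psi$ is complex and $\alpha,\beta$ are real. In two dimensions, a disordered initial state often evolves into a mosaic of cells. Each cell is filled by the wave from one spiral, and neighboring cells meet along thin, nearly hyperbolic shocks [2,3].

For $\alpha=\beta=0$ the defects are vortices, and their correlations are well understood [4]. The GAF ansatz gives a good approximation to the correlation function $C(r)$. Individual vortices produce the generalized Porod tail $S(k)\propto L^{-2}k^{-4}$ of the structure factor.

Much less is known for spirals. Das, Puri and Cross [5] wrote $C(r)$ for one Archimedean spiral in a disc as a double integral. They found its singular part as a double series, and inferred a Porod tail with power-law corrections. Their function matches simulations of many spirals up to about its first minimum [6]. They also found numerically that the GAF ansatz is inadequate, and left the multi-spiral problem open. Mazenko [7] applied a Gaussian closure in the coarsening regime and obtained correlations of order $(qL)^{-6}$ at $r\sim L$. We know of no controlled calculation for many spirals.

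This paper provides one. Let $H(s)$ be the probability that a ray drawn from a spiral core travels farther than $sL$ before it meets a shock. Our main result is
$$
C(r)=(1-q^2)\Big[J_0(qr)\,{\rm Re}\,g(r/L)-Y_0(qr)\,{\rm Im}\,g(r/L)\Big]+\frac{o(1)}{\sqrt{1+qr}}, \tag{2}
$$
$$
g(\tau)=2\pi\int_\tau^\infty ds\,H(s)\,s^{1/2+i\nu}(s-\tau)^{1/2-i\nu},\qquad \nu=\frac{1+\alpha\beta}{2(\beta-\alpha)} . \tag{3}
$$
Here $o(1)\to0$ as $L\to\infty$, uniformly for $0<r\le\tau_0L$ with any fixed $\tau_0$. The states to which this applies are defined in Section III.

Two features of the result have precedents. The factor $J_0(qr)$ is the familiar correlation function of monochromatic waves [8]. The link between a line shape and a distribution of lengths parallels the theory of size broadening in powder diffraction [9], where each grain carries a plane wave.

Section II treats a single spiral, and Section III sets up the multi-spiral problem. Section IV derives Eqs. (2) and (3). Section V deals with the structure factor away from $k=q$, and Section VI with the GAF ansatz. Section VII discusses the results and their limits.

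## II. Singular Series and Far Field for a Single-Spiral Morphology

### A. Summation of the singular series

For a disc of radius $L$ and $x=r/L$, the series of Ref. [5] can be written as
$$
C_{\rm sing}=\frac{x^2\ln x}{2}\sum_{p,m\ge0}\frac{(-q^2r^2)^{p+m}c_pc_m}{(p+m+1)!^2},\qquad c_m=\frac{(2m+1)\Gamma(m+\frac12)^2}{\pi(2m)!}.
$$
We have used $\Gamma(\frac12-p)^2\Gamma(\frac12+p)^2=\pi^2$. The $c_m$ are the Taylor coefficients of $(1-z/4)^{-3/2}$. Hence $\sum_{p+m=n}c_pc_m=(n+1)(n+2)/(2\cdot4^n)$, and
$$
C_{\rm sing}=\frac{x^2\ln x}{4}\left[J_0(qr)+\frac{2J_1(qr)}{qr}\right]. \tag{4}
$$
This will serve as a check on the general result.

### B. Logarithmic phase

Let $\alpha\ne\beta$. By a spiral we mean a bounded solution $\rho(r)e^{i[m\theta-\phi(r)-\omega t]}$ of Eq. (1), with $m=\pm1$ and $(\rho,\rho',\phi')\to(A,0,q)$ as $r\to\infty$. Here $0<q<1$, $A^2=1-q^2$ and $\omega=\alpha q^2+\beta A^2$. Negative $q$ is covered by conjugating Eq. (1). We fix parameters at which a spiral exists; see Refs. [10,11].

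The phase $\phi$ is known to contain a logarithm [10,12]. It is dropped in Ref. [5], but it affects $C(r)$ at leading order, so we derive it. With $\gamma_1+i\gamma_2=(1+i\beta)/(1+i\alpha)$, Eq. (1) gives
$$
\frac{\rho''}{\rho}+\frac{\rho'}{r\rho}-\frac1{r^2}+q^2-\phi'^2=\gamma_1(\rho^2-A^2),\qquad
\phi''+\frac{\phi'}r+\frac{2\rho'\phi'}{\rho}=-\gamma_2(\rho^2-A^2).
$$
The vector $X=(\rho-A,\rho',\phi'-q)$ therefore obeys $X'=BX+X_0/r+O(|X|^2+|X|/r+r^{-2})$, with constant $B$ and $X_0$. The characteristic polynomial of $B$ is $z^3+(4q^2-2\gamma_1A^2)z+4q\gamma_2A^2$. It has no root on the imaginary axis, because $q\gamma_2\neq0$.

Put $Z=X+B^{-1}X_0/r$. Then $Z'-BZ=o(1)|Z|+O(r^{-2})$. The Green function of $\partial_r-B$ decays exponentially in both directions and $Z$ is bounded, so iteration gives $Z=O(r^{-2})$. Balancing the terms of order $1/r$ yields $\rho^2-A^2\simeq-q/(\gamma_2r)$ and $\phi'\simeq q+\gamma_1/(2\gamma_2r)$. Up to a constant phase,
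$$
\rho\,e^{-i\phi}=A\,e^{-i(qr+\nu\ln r)}+O(1/r), \tag{5}
$$
with $\nu=\gamma_1/2\gamma_2$ as in Eq. (3). For $\alpha=0$, $\nu=1/2\beta$.

## III. Description of a Multi-Spiral Morphology

### A. Definitions

We use the scaled position $\vec y=\vec r/L$ and set $Q=qL$. Consider a locally finite, statistically homogeneous tiling of the $\vec y$-plane by cells $\Omega_j$, with cores $\vec y_j$ of unit density. Its law does not depend on $L$. In polar coordinates $(s,\theta)$ about $\vec y_j$, we assume
$$
\Omega_j=\{s<R_j(\theta)\},
$$
with $R_j$ positive, continuous and piecewise $C^1$. Each cell has finitely many vertices (points where three or more cells meet), and the mean perimeter is finite. We assume neither isotropy nor any decay of correlations. A periodic tiling with a uniform random shift is allowed.

We write $\mathbb E$ for the ensemble average, and $\langle\cdot\rangle$ for the average over cells and over $\theta$. Thus $H(s)=\langle\mathbf 1_{R>s}\rangle$ and $\pi\langle R^2\rangle=1$. The letter $c$ denotes positive constants independent of $L$. The $\delta$-neighborhood of a curve of length $l$ has area at most $2l\delta+\pi\delta^2$, so
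$$
{\rm Prob}(\text{the origin is within }\delta\text{ of a wall or core})\le c\delta . \tag{6}
$$

The ideal multi-spiral field is
$$
u=A\sum_j\mathbf 1_{\Omega_j}W_j,\qquad W_j=e^{i(\varphi_j+m_j\theta-Qs-\nu\ln s)} . \tag{7}
$$
In every sum over cells, $(s,\theta)$ refers to the core of the term in question. The charges $m_j=\pm1$ and phases $\varphi_j$ may depend on each other, on the tiling and on $L$.

The actual field $\psi$ differs from $u$ at cores, shocks and edge vortices. We assume that $\psi$, the tiling, the charges and the phases are jointly homogeneous. For homogeneous fields, let $(f_1,f_2)=\mathbb E[f_1^*(0)f_2(0)]$, with norm $\|\cdot\|$. We measure the difference by
$$
\epsilon=\|\psi-u\| .
$$
A *multi-spiral morphology* is a family of fields with $\epsilon\to0$ as $L\to\infty$. By Eq. (5), using exact spirals in Eq. (7) changes $u$ by only $O(L^{-2}\ln L)$ in squared norm. By Eq. (6), shocks of bounded width and amplitude give $\epsilon^2=O(1/L)$, whatever their profile. This bound is strong enough for every result below.

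Let $\mu(dk)=S(k)\,k\,dk/2\pi$ be the spectral measure of $\psi$, integrated over directions. The angle-averaged correlation function is
$$
C(r)=\int J_0(kr)\,\mu(dk). \tag{8}
$$

### B. Persistence under the CGL dynamics

We next verify that true solutions of Eq. (1) meet this definition, for any such tiling. Take uniformly bounded initial data that equal an exact spiral in each cell, except within a fixed unscaled distance of the walls. Let $\psi$ be a bounded solution with these data. For $\alpha=0$, the maximum principle bounds $\psi$ uniformly in $t$ and $L$.

Fix a point $\vec r_0$ at distance $\Delta$ from the walls. Let $U$ be the isolated spiral solution belonging to its cell, and put $f=\psi-U$ and $w=e^{-|\vec r-\vec r_0|}$. Young's inequality gives
$$
-{\rm Re}\big[(1+i\beta)f^*(|\psi|^2\psi-|U|^2U)\big]\le-|f|^4+c|f|^3+c|f|^2\le c'|f|^2 .
$$
Since $|\nabla w|\le w$, integration by parts yields $\partial_t\int w|f|^2\le c\int w|f|^2$. Initially this integral is at most $ce^{-\Delta/2}$. The same computation with $U=0$, keeping the quartic term, bounds $\int w|\psi|^2$ for all times. Therefore
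$$
\int w|f|^2\le c\min(1,e^{ct-\Delta/2}).
$$
We average using Eq. (6), and let the phases advance as $\varphi_j-\omega t$. This gives
$$
\epsilon^2(t)\le c(1+t)/L . \tag{9}
$$

### C. Transport along rays

Our main tool is the operator $\mathcal L=-(\nabla_y^2+Q^2)/2Q$, which is self-adjoint on homogeneous fields. In Fourier space it multiplies by
$$
\lambda=L(k^2-q^2)/2q .
$$
Thus $(\psi,e^{i\tau\mathcal L}\psi)$ is the characteristic function of $\lambda$ under $\mu$. The parameter $\tau$ is unrelated to the time in Eq. (1).

Direct differentiation gives
$$
\mathcal L\big[s^{-1/2}e^{-iQs}b\big]=s^{-1/2}e^{-iQs}\Big[i\partial_sb-\frac{\mathcal Db}{2Q}\Big],\qquad \mathcal D=\partial_s^2+\frac{\frac14+\partial_\theta^2}{s^2}.
$$
Let $v=\sum_js^{-1/2}e^{-iQs}b_j(s,\theta)$, with smooth $b_j$ that vanish near the cores. Define $T_\tau v$ by replacing each $b_j(s,\theta)$ with $b_j(s-\tau,\theta)$. Since $e^{i\tau\mathcal L}$ is unitary, Duhamel's formula gives the usual error bound of geometrical optics:
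$$
\|e^{i\tau\mathcal L}v-T_\tau v\|\le\frac{\tau}{2Q}\sup_{0\le\tau'\le\tau}\Big\|\sum_js^{-1/2}\big|\mathcal D[b_j(s-\tau',\theta)]\big|\Big\| . \tag{10}
$$

To use this, we smooth $u$. Take the indicator of the points of $\Omega_j$ farther than $2\delta$ from its wall and core, and mollify it over a radius $\delta$. The result $\chi_j$ vanishes within $\delta$ of the wall and core, and equals 1 in the cell beyond $3\delta$. Its $n$th derivatives are $O(\delta^{-n})$. Put
$$
u_\delta=A\sum_j\chi_jW_j,\qquad F=iA\sum_j(\partial_s\chi_j)W_j .
$$
For $1/Q\le\delta\le1/2$, the product rule shows that $\mathcal Lu_\delta-F$ has two parts. One is $O(\chi_j/s)$. The other is $O(Q^{-1}\delta^{-2})$ and is confined to the layers where $\chi_j$ varies. By Eq. (6),
$$
\|u-u_\delta\|^2\le c\delta,\qquad\|F\|^2\le\frac c\delta,\qquad\|\mathcal Lu_\delta-F\|^2\le c\Big(\ln\frac1\delta+\frac1{Q^2\delta^3}\Big). \tag{11}
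$$

If $|k-q|\ge p$, then $|\lambda|\ge pL/2$. Taking $\delta=1/Q$ and applying Chebyshev's inequality to $u_\delta$, we obtain for fixed $p>0$
$$
\mu(|k-q|\ge p)\le c_p\,(\epsilon^2+1/L). \tag{12}
$$

## IV. Correlation Function for a Multi-Spiral Morphology

### A. Line shape of the ring

Assume only that $\epsilon\to0$. Fix $\tau\ge0$ and $\delta>0$. Let $v$ be $u_\delta$ with the cells of diameter greater than $1/\delta$ omitted. Then $\|u-v\|\to0$ as $\delta\to0$, uniformly in $L$.

The cells that contribute to $v$ are disjoint, have bounded diameter, and each contains a disc of radius $2\delta$. The number of them within a given distance of any point therefore has a deterministic bound. Their amplitudes
$$
b_j=A\chi_js^{1/2-i\nu}e^{i(\varphi_j+m_j\theta)}
$$
have derivatives bounded independently of $L$. By Eq. (10), $(v,e^{i\tau\mathcal L}v)=(v,T_\tau v)+O(1/Q)$.

By homogeneity, $(v,T_\tau v)$ is the average over cells $i$ of a sum over cells $j$ of overlap integrals. Up to a constant phase, a term with $j\ne i$ is
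$$
\int d^2y\;a_{ij}(\vec y)\,e^{iQ(|\vec y-\vec y_i|-|\vec y-\vec y_j|)} .
$$
For each of the four choices of charges, $a_{ij}$ is bounded, compactly supported and independent of $Q$. The gradient of $|\vec y-\vec y_i|-|\vec y-\vec y_j|$ vanishes only on the line through the two cores, which has zero area. This function therefore maps $a_{ij}\,d^2y$ to an absolutely continuous measure, and the integral tends to zero by the Riemann-Lebesgue lemma.

The number and size of these terms are bounded, so the average of the sum of their moduli also tends to zero. Interference between spirals thus disappears without any averaging over phases.

The terms with $j=i$ give
$$
2\pi A^2\Big\langle\int_\tau^\infty ds\,\chi(s,\theta)\chi(s-\tau,\theta)\,s^{1/2+i\nu}(s-\tau)^{1/2-i\nu}\Big\rangle ,
$$
with $\chi=0$ for omitted cells. The integral is bounded by $R^2/2$, so this tends to $A^2g(\tau)$ as $\delta\to0$. Taking $L\to\infty$ and then $\delta\to0$ proves that $(\psi,e^{i\tau\mathcal L}\psi)\to A^2g(\tau)$. Negative $\tau$ follows by conjugation.

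The function $g$ is continuous and $g(0)=1$. By Lévy's continuity theorem, the distribution of $\lambda$ converges weakly. The variable $\kappa=L(k-q)$ has the same limit, because $\kappa=\sqrt{Q^2+2Q\lambda}-Q$. Finally, $g$ is $2\pi$ times the mean autocorrelation of $s^{1/2-i\nu}\mathbf 1_{0<s<R}$, so Plancherel's theorem identifies the limiting density. We conclude that, weakly,
$$
\mu(dk)\to A^2P(\kappa)\,d\kappa,\qquad P(\kappa)=\Big\langle\Big|\int_0^Rds\,s^{1/2-i\nu}e^{i\kappa s}\Big|^2\Big\rangle . \tag{13}
$$

Equivalently, $S(k)\simeq(2\pi A^2L/q)\,P[L(k-q)]$. Ref. [5] noted that spirals do not obey the usual scaling in $r/L$. Equation (13) shows that scaling is recovered when $k$ is measured from the ring.

### B. Real-space form

Now assume $\epsilon^2=o(L^{-1/2})$, and fix a large $r_0$.

For $r\le r_0$, Eq. (13) gives $C(r)\to A^2J_0(qr)$ uniformly. This agrees with Eq. (2), since $g(r/L)=1+O(r/L)$ and $rY_0(qr)$ is bounded there.

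For $r_0\le r\le\tau_0L$, split Eq. (8) at $k=q/2$. By Eq. (12), the lower part contributes $O[\sqrt L(\epsilon^2+1/L)]=o(1)$ to $\sqrt r\,C(r)$. In the upper part we use the large-argument form of $J_0$, which gives
$$
\sqrt r\,C(r)=\sqrt{\frac2\pi}\,{\rm Re}\Big[e^{i(qr-\pi/4)}\int_{k\ge q/2}\frac{e^{i\kappa r/L}}{\sqrt k}\,\mu(dk)\Big]+O(1/r_0)+o(1).
$$
Weak convergence implies that characteristic functions converge uniformly on bounded intervals. The integral is therefore $A^2q^{-1/2}g(r/L)+o(1)$, uniformly in $r$. Also,
$$
\sqrt r\,[J_0(qr)+iY_0(qr)]=\sqrt{2/\pi q}\;e^{i(qr-\pi/4)}+O(1/r_0).
$$
Letting $L\to\infty$ and then $r_0\to\infty$ proves Eq. (2).

### C. Special cases

(i) *Single spiral.* The proof applies unchanged to one disc of radius $L$, with $\mathbb E$ replaced by the integral over the plane divided by the area of the disc. The envelope vanishes for $\tau\geq1$, and for $\tau<1$ it is
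$$
g_1(\tau)=2\int_\tau^1ds\,s^{1/2+i\nu}(s-\tau)^{1/2-i\nu}.
$$
Setting $\nu=0$ evaluates the double integral of Ref. [5] for large $qL$:
$$
g_1(\tau)\big|_{\nu=0}=\Big(1-\frac\tau2\Big)\sqrt{1-\tau}-\frac{\tau^2}2\,{\rm artanh}\sqrt{1-\tau}. \tag{14}
$$
For $\alpha=0$, however, $\nu$ is never zero. The Archimedean approximation then misses the $Y_0$ term in Eq. (2), which is of leading order at $r\sim L$.

(ii) *General tiling.* Equation (3) can be rewritten as
$$
g(\tau)=\pi\langle R^2g_1(\tau/R)\rangle . \tag{15}
$$
This is the precise form of the expectation in Refs. [5,6] that single spirals dominate. The single-spiral result must be averaged over the lengths of all rays, with weight $R^2$.

(iii) *Poisson-Voronoi tiling.* A point at distance $s$ from a core lies in its cell exactly when the disc of radius $s$ about that point contains no other core. Hence $H(s)=e^{-\pi s^2}$ and $\langle R\rangle=1/2$. Equation (2) then has no adjustable parameter once the density of spirals is given.

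(iv) *Small $r/L$.* The integrand of Eq. (3) is $H(s)\,s\,(1-\tau/s)^{1/2-i\nu}$. Expanding it and using $H(0^+)=1$ gives
$$
g(\tau)=1-\pi(1-2i\nu)\langle R\rangle\tau+\frac\pi4(1+4\nu^2)\,\tau^2\ln\tau+o(\tau^2\ln\tau). \tag{16}
$$
For one disc, the density of cores is $1/\pi$ and the logarithmic term is $\frac14(1+4\nu^2)\tau^2\ln\tau$. At $\nu=0$ this agrees with Eq. (4) for $qr\gg1$. For the true spiral with $\alpha=0$, its coefficient is larger by the factor $1+\beta^{-2}$. In either case the term linear in $\tau$, which comes from the walls, dominates it.

## V. Structure Factor Away from the Ring

### A. Case with $1/L\ll|k-q|\ll1$

Equation (13) covers only $|k-q|=O(1/L)$. To go further, we take the joint limit
$$
\tau\to0,\qquad Q\tau\to\infty,\qquad\epsilon^2/\tau\to0,
$$
and study $D_\sigma=(e^{i\sigma\tau\mathcal L}-1)\psi$ at fixed $\sigma>0$. We will show that $D_\sigma$ consists of the rays that have crossed a wall.

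Fix small $\eta$ and $h$, and set $\delta=\eta\tau$. Call a wall point *regular* if the disc of radius $h$ about it contains no core and meets only two cells, both of diameter at most $1/h$. Let $0\le\zeta\le1$ be a smooth homogeneous cutoff, equal to 1 within $h/4$ of the regular points and to 0 beyond $h/2$. Its derivatives are bounded in terms of $h$.

(i) *Reduction to regular walls.* We have
$$
(e^{i\sigma\tau\mathcal L}-1)u_\delta=i\int_0^{\sigma\tau}d\tau'\,e^{i\tau'\mathcal L}\mathcal Lu_\delta .
$$
By Eq. (11), replacing $\psi$ with $u_\delta$, and then $\mathcal Lu_\delta$ with $F$, costs $[c\eta+o(1)]\tau$ in squared norm.

On any one cell, the irregular wall points lie in finitely many arcs whose total length tends to zero with $h$. The mean perimeter is finite, so dominated convergence gives
$$
\limsup\,\delta\,\|(1-\zeta)F\|^2\le\Lambda(h),\qquad\Lambda(h)\to0\ \text{ as }h\to0 .
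$$
The discs around the cores contribute only $O(\delta)$ to the left side. Replacing $F$ with $\zeta F$ therefore costs $[\sigma^2\Lambda(h)/\eta+o(1)]\tau$ in squared norm.

(ii) *Transport.* The amplitudes of $\zeta F$ are supported in $h/2\le s\le1/h$, and satisfy $\mathcal Db_j=O(\delta^{-3})$. Their shifted supports have probability $O(\delta)$, and for small $\tau$ at most two overlap. By Eq. (10), replacing $e^{i\tau'\mathcal L}$ with $T_{\tau'}$ changes the integral by $O(\tau^2Q^{-1}\delta^{-5/2})=o(\sqrt\tau)$ in norm.

Along the shift, $\zeta$ and $s^{1/2-i\nu}$ change by $O(\tau)$. The integral over $\tau'$ is thus
$$
A\zeta\sum_jW_j\,[\chi_j(s-\sigma\tau,\theta)-\chi_j(s,\theta)]+O(\tau).
$$
Replacing $\chi_j$ with $\mathbf 1_{\Omega_j}$ costs a further $c\eta\tau$ in squared norm. We arrive at
$$
\limsup\frac1\tau\Big\|D_\sigma-A\zeta\sum_jW_j\mathbf 1_{R_j\le s<R_j+\sigma\tau}\Big\|^2\le c_\sigma\Big(\eta+\frac{\Lambda(h)}\eta\Big), \tag{17}
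$$
with $c_\sigma$ independent of $\eta$ and $h$.

(iii) *Spectrum.* Where $\zeta\ne0$, only two cells are within reach, and the one containing the point does not contribute to the sum in Eq. (17). Hence there are no cross terms. The strip belonging to a cell has area $\sigma\tau\int R\,d\theta+O(\tau^2)$. Letting $h\to0$ and then $\eta\to0$ gives
$$
\tau^{-1}(D_\sigma,D_{\sigma'})\to2\pi A^2\langle R\rangle\min(\sigma,\sigma').
$$
Now $e^{i\sigma\tau\mathcal L}D_1=D_{\sigma+1}-D_\sigma$. With $z=\tau\lambda$, it follows that
$$
\frac1\tau\int e^{i\sigma z}|e^{iz}-1|^2d\mu\to2\pi A^2\langle R\rangle\max(1-|\sigma|,0)=A^2\langle R\rangle\int e^{i\sigma z}|e^{iz}-1|^2\frac{dz}{z^2}.
$$
By Lévy's theorem, $\mu/\tau$ converges to $A^2\langle R\rangle\,dz/z^2$ on closed intervals inside $0<|z|<2\pi$.

Let $p\to0$, with $pL\to\infty$ and $\epsilon^2pL\to0$. Fix $a<b$ of the same sign, and choose $1/\tau=pL\max(|a|,|b|)$. We obtain
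$$
pL\;\mu(q+ap\le k\le q+bp)\to A^2\langle R\rangle\Big(\frac1a-\frac1b\Big).
$$
In this band-averaged sense,
$$
S(k)\simeq\frac{2\pi(1-q^2)\langle R\rangle}{qL\,(k-q)^2}. \tag{18}
$$
For $\epsilon^2=O(1/L)$, this holds throughout $1/L\ll|k-q|\ll1$. The amplitude is independent of $\nu$ and of the shock profile. For the Poisson-Voronoi tiling it is $\pi(1-q^2)/qL$.

### B. Case with fixed $k>q$

At fixed $k$ the shock profile matters, and we must use Eq. (1). Suppose that $\psi$ solves it for $|t-t_0|\le1$, with $|\psi|\le M$ and $\epsilon^2\le c/L$, where $M$ is independent of $L$. Set $t_0=0$ and fix $K>q$.

(i) *A band-limited solution is a plane wave.* Suppose that a bounded solution has its spatial Fourier transform supported in a fixed disc for $0\le t\le1$. For a unit vector $\vec e$, let $N_t(\vec e)$ be the supremum of $\vec k\cdot\vec e$ over the support. The width $w_t=N_t(\vec e)+N_t(-\vec e)$ is lower semicontinuous in $t$, because the transform is weakly continuous.

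The Titchmarsh-Lions theorem [13] states that convex hulls of supports add when compactly supported distributions are convolved. The corresponding supremum for $|\psi|^2\psi$ is therefore $2N_t(\vec e)+N_t(-\vec e)=N_t(\vec e)+w_t$.

If $w_0>0$, then $w_t\ge w_0/2$ on some interval $[0,t_1)$. Let $N^*$ be the supremum of $N_t(\vec e)$ on this interval. There, the transforms of $\psi$, $\nabla^2\psi$ and $\partial_t\psi$ all vanish for $\vec k\cdot\vec e>N^*$. Equation (1) forces $N_t(\vec e)+w_0/2\le N^*$ throughout the interval, which is a contradiction.

So the support at $t=0$ is at most one point. Being bounded, $\psi(\vec r,0)$ is a plane wave, possibly of zero amplitude.

(ii) *Local version.* Choose a kernel $f$ whose Fourier transform is smooth, compactly supported, between 0 and 1, and equal to 1 for $k\le K$. Define
$$
I=\int_0^1dt\int d^2r\,e^{-r}|\psi-f*\psi|^2,\qquad\text{so that}\qquad\mathbb EI\le2\pi\int_0^1dt\,\mu_t(k>K). \tag{19}
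$$
Let $B_\ell$ be the disc of unscaled radius $\ell$ about the origin. We claim that for each $\ell$ there is $I_0>0$ with the following property. If $I<I_0$, then $\psi(\cdot,0)$ lies within distance 1 of a plane wave in $L^2(B_\ell)$.

Otherwise there would be a sequence of counterexamples with $I\to0$. By parabolic regularity, a subsequence converges locally uniformly for $0\le t\le1$ to a bounded solution with $\psi=f*\psi$. This contradicts (i).

(iii) *The field at a wall is not a plane wave.* At a smooth wall point, the ray directions $\vec e_i,\vec e_j$ of the two cells have normal components of opposite sign. So for some $a>0$, the walls on which $|\vec e_i-\vec e_j|>a$ have positive mean length.

Suppose that the origin is within $\ell/2$ of such a wall. As $L\to\infty$, the field $u$ on $B_\ell$ approaches two plane waves with wavevectors $-q\vec e_i$ and $-q\vec e_j$. Each occupies a region containing a disc of radius $\ell/4$.

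Any single wavevector differs from one of these two by at least $qa/2$. The normalized overlap on the corresponding disc is $|2J_1(z)/z|$ with $z\ge qa\ell/8$, which is below $1/2$ for large $\ell$. The squared distance of $u$ from every plane wave is then at least $3\pi A^2\ell^2/64-o(1)$, which exceeds $(A\ell/3)^2$.

By Fatou's lemma, for large $L$ this distance exceeds $A\ell/3$ with probability at least $c_1\ell/L$, where $c_1>0$ is independent of $\ell$. On the other hand, Markov's inequality gives
$$
{\rm Prob}\big(\|\psi-u\|_{L^2(B_\ell)}\ge A\ell/6\big)\le36\pi\epsilon^2/A^2\le c_2/L,
$$
with $c_2$ also independent of $\ell$.

Fix $\ell$ so large that $c_1\ell\ge2c_2$ and $A\ell>6$. By (ii), $I\ge I_0$ with probability at least $c_2/L$. Equations (12) and (19) now give, for large $L$,
$$
\frac{c_K}L\le\int_{t_0}^{t_0+1}dt\,\mu_t(k>K)\le\frac{c_K'}L,\qquad c_K>0. \tag{20}
$$
For a frozen state, $\psi\propto e^{-i\omega t}$, the time average can be omitted.

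The Porod tail, and each correction to it found in Ref. [5], has weight of order $L^{-2}$ beyond $K$. The cores therefore supply a vanishing fraction of the tail at every fixed $K$. The constant $c_K$ may be very small, because shocks are smooth. A $k^{-4}$ range at moderate $L$ is thus not excluded.

## VI. Failure of the Gaussian Auxiliary Field Ansatz

The GAF ansatz sets $\psi=\Phi(m)$. The field $m$ is a centered, isotropic complex Gaussian field, with independent and identically distributed real and imaginary parts. The function $\Phi$ satisfies $\Phi(e^{i\chi}m)=e^{i\chi}\Phi(m)$ and $|\Phi|\le A$. This class includes the forms built from the spiral profile in Refs. [5,7].

Let $G(r)$ be the normalized correlation function of $m$. By the phase symmetry, only odd orders occur in the Hermite expansion of $\Phi$. Hence
$$
C(r)=\sum_{n\ge0}a_nG(r)^{2n+1},\qquad a_n\ge0,\qquad\sum_na_n=\mathbb E|\Phi|^2\le A^2 .
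$$
The first coefficient obeys
$$
a_0=\frac{|\mathbb E[m^*\Phi]|^2}{\mathbb E|m|^2}\le A^2\frac{(\mathbb E|m|)^2}{\mathbb E|m|^2}=\frac\pi4A^2 .
$$
Since $G$ is an average of functions $J_0(kr)$, we have $G\ge-j$, where $j=-\min J_0\simeq0.4028$. Therefore
$$
\frac{C(r)}{A^2}\ge-\frac\pi4j-\Big(1-\frac\pi4\Big)j^3>-0.331 . \tag{21}
$$
By Eq. (13), every multi-spiral morphology has $C(r)/A^2\to-j$ at the first minimum of $J_0(qr)$. No choice of $\Phi$ and $G$ reproduces this, even if both depend on $L$.

## VII. Summary and Discussion

We have extended the single-spiral calculation of Das, Puri and Cross to multi-spiral states of the CGL equation with $\alpha\neq\beta$. At leading order, the tiling enters only through the distribution of distances from a core to its wall. The equation enters only through $q$ and $\nu$.

The table lists the condition needed for each result. It also gives the times for which Eq. (9) guarantees that condition, for the solutions of Section III B.

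| Result | Condition | Guaranteed for |
|---|---|---|
| Line shape, Eq. (13), and failure of the GAF ansatz | $\epsilon\to0$ | $t=o(L)$ |
| Correlation function, Eq. (2) | $\epsilon^2=o(L^{-1/2})$ | $t=o(L^{1/2})$ |
| Wings at distance $p$ from the ring, Eq. (18) | $\epsilon^2=o(1/pL)$ | $t=o(1/p)$ |
| Tail, Eq. (20) | $\epsilon^2=O(1/L)$, uniformly bounded solution | fixed $t\ge1$ |

The results hold at all times for any state whose shocks keep a bounded width, as is observed in the frozen regime [2,3]. We have not proved that a quench from random initial data reaches such a state, and we have not derived the function $H(s)$ that it selects. The results are also asymptotic in $L$ at fixed $\alpha$ and $\beta$, so they do not describe the crossover from vortices at $qL\sim1$.

The function $H(s)$ can be read from a single snapshot of the cores and shocks. Equations (2), (13) and (18) can therefore be compared with simulations or experiments without fitting.
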